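\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs of the Normal Bounds for\\ Zero Bias Enhanced Stein Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldstein \cite{G22} obtained Wasserstein and Kolmogorov bounds to the normal
for zero bias enhanced Stein couplings, and applied them to the lightbulb
process. We give simpler proofs of the general theorem and of the application,
with smaller constants. The Kolmogorov bound follows from one inequality for
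monotone functions, and its constant drops from $2.03$ to $1$. For the lightbulb
process, pairing the bulbs at random turns the number that are lit into a simple
random walk run for an independent number of steps. No size biasing, change of
measure or spectral calculation is needed, and the constants $6$ and $8.12$
become $2.13$ and $2.42$.
\end{abstract}

\section{Introduction}

Stein's method \cite{S72,CGS} measures how far a variable $W$ with mean zero and
variance one is from a standard normal $Z$ by how badly it violates the identity
$\E[Zf(Z)]=\E f'(Z)$. We work with the Wasserstein and Kolmogorov distances
\[
 d(W,Z)=\sup_{h\in\mathrm{Lip}_1}|\E h(W)-\E h(Z)|
 \quad\text{and}\quad
 d_K(W,Z)=\sup_{z\in\R}|P(W\le z)-\Phi(z)|,
\]
where $\mathrm{Lip}_1$ is the class of $1$-Lipschitz functions and $\Phi$ is the
distribution function of $Z$. Both are reached through the Stein equation
\begin{equation}\label{stein}
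 f'(w)-wf(w)=h(w)-\E h(Z).
\end{equation}
We quote just one result, and use it only for the Wasserstein distance. By
\cite[Lemma 2.4]{CGS}, for $h\in\mathrm{Lip}_1$ the bounded solution $f_h$ of
\eqref{stein} satisfies
\begin{equation}\label{factors}
 |f_h'(x)|\le\sqrt{2/\pi}\quad\text{and}\quad |f_h'(x)-f_h'(y)|\le 2|x-y|
 \quad\text{for all $x,y\in\R$.}
\end{equation}

Couplings serve to rewrite the term $\E[Wf(W)]$. Following Goldstein
\cite{G22}, call $(W'',W',G)$ a zero bias enhanced Stein coupling, or
\emph{zbest} coupling, for $W$ if
\begin{equation}\label{zbest}
 \E[Wf(W)]=\E[G(f(W'')-f(W'))]\quad\text{for all Lipschitz $f$.}
\end{equation}
As in the normal approximation theorem of \cite{G22}, the triple is realized on
the same space as $W$, and $G(W''-W')$ is integrable. The notion extends the
Stein couplings of Chen and R\"ollin \cite{CR}, where $W'=W$, and also covers
the zero bias couplings of Goldstein and Reinert \cite{GR}, where
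$\E[Wf(W)]=\E f'(W^*)$.

The general bounds for zbest couplings are Theorem 2.3 of \cite{G22}. The
Wasserstein half is a single application of \eqref{factors}, which we repeat
for completeness. The Kolmogorov half follows the proof for bounded zero bias
couplings in \cite[Theorem 5.1]{CGS}. It shifts the threshold $z$ and then
combines a bound on the normal density, a bound on the derivative of the
solution $f_z$ of \eqref{stein} for $h=\one_{(-\infty,z]}$, and a weighted
estimate for the increments of $wf_z(w)$. We replace all of this by the fact
that $f_z'$ is a difference of two nondecreasing functions with values in
$[0,1]$. For each such function the error in Stein's identity is bounded in two
lines (Lemma \ref{lem:monotone}).

The monotonicity of $wf_z(w)$ behind this fact is classical
\cite[Lemma 2.3]{CGS}. It was put to use for Berry--Esseen bounds by Shao and
Zhang \cite{SZ}; see D\"obler \cite{D26} for later work. Janisch \cite{J26}
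uses it, much as we do, in the form that $f_z'$ has total variation at most
two. The last step of Lemma \ref{lem:monotone} is the device familiar from
concentration inequalities in Stein's method, as in \cite[Lemma 2.1]{GZ}.

The application in \cite{G22}, Theorem 3.2 there, concerns the lightbulb
process of Rao, Rao and Zhang \cite{RRZ}. The first Berry--Esseen bound for this
process is due to Goldstein and Zhang \cite{GZ}, who combined a size bias
coupling with the spectral decomposition of the chain. The proof in \cite{G22}
starts from that coupling, changes the measure, and then constructs a second
coupling to return to the original space. One can also pass through the clubbed
binomial approximation of Goldstein and Xia \cite{GX}, at the price of a second
Stein equation and estimates on its solution. Our proof uses none of these. We
generate a stage by splitting the bulbs into random pairs and tossing a coin for
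each pair. This way of sampling half of a set is well known in combinatorics,
see for instance \cite{KST}, and can be viewed as making many of the
middle stage interchanges of \cite{GZ} at once. Applied to one stage it
exhibits a random walk, and applied to a second it controls the number of
steps.

Section \ref{sec:zbest} proves the general bounds and illustrates them on a
random sum of signs. Section \ref{sec:bulbs} reduces the lightbulb process to
that example.

\section{Zbest couplings}\label{sec:zbest}

Let $W$ have mean zero and variance one, let $(W'',W',G)$ satisfy \eqref{zbest},
and let $U$ be uniform on $[0,1]$ and independent of the triple. Put
\begin{equation}\label{defs}
 D=W''-W',\qquad W^*=W'+UD,\qquad T=\E[GD\mid W^*],\qquad
 \varepsilon=\E|1-T|.
\end{equation}
If $g$ is a bounded Borel function and $f$ is an indefinite integral of $g$,
then $f(W'')-f(W')=D\int_0^1g(W'+uD)\,du$. So, as observed in \cite{G22},
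\eqref{zbest} becomes
\begin{equation}\label{basic}
 \E[Wf(W)]=\E[Tg(W^*)].
\end{equation}
Taking $f(w)=w$ gives $\E T=1$, so the positive and negative parts of $1-T$ both
have mean $\varepsilon/2$. Hence
\begin{equation}\label{half}
 \big|\E g(W^*)-\E[Wf(W)]\big|=\big|\E[(1-T)g(W^*)]\big|\le\varepsilon/2
 \quad\text{whenever $0\le g\le1$.}
\end{equation}

\begin{lemma}\label{lem:monotone}
Suppose that $|W^*-W|\le\delta$ almost surely. If $g:\R\to[0,1]$ is
nondecreasing and $f$ is an indefinite integral of $g$, then
\[
 \big|\E[g(W)-Wf(W)]\big|\le(\delta+\varepsilon)/2.
\]
\end{lemma}

\begin{proof}
Use in turn the monotonicity of $g$, the bound \eqref{half} for
$g(\cdot\pm\delta)$, and the fact that $f$ increases by an amount in
$[0,\delta]$ over any interval of length $\delta$:
\begin{align*}
 \E g(W)&\le\E g(W^*+\delta)\le\E[Wf(W+\delta)]+\varepsilon/2
         \le\E[Wf(W)]+\delta\,\E W^++\varepsilon/2,\\
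 \E g(W)&\ge\E g(W^*-\delta)\ge\E[Wf(W-\delta)]-\varepsilon/2
         \ge\E[Wf(W)]-\delta\,\E W^+-\varepsilon/2.
\end{align*}
As $W$ has mean zero and variance one, $\E W^+=\E|W|/2\le1/2$.
\end{proof}

The next result is Theorem 2.3 of \cite{G22}, with the coefficient
$1+1/\sqrt{2\pi}+\sqrt{2\pi}/4$ of $\delta$ lowered to $1$.

\begin{theorem}\label{thm:general}
Let $W$ have mean zero and variance one, let $(W'',W',G)$ be a zbest coupling for
$W$, and let $D$ and $W^*$ be as in \eqref{defs}. Then
\begin{equation}\label{wass}
 d(W,Z)\le2\,\E|W^*-W|+\sqrt{2/\pi}\;\E\big|1-\E[GD\mid W^*]\big|.
\end{equation}
If $|W^*-W|\le\delta$ almost surely, then also
\begin{equation}\label{kolm}
 d_K(W,Z)\le\delta+\E\big|1-\E[GD\mid W^*]\big|.
\end{equation}
\end{theorem}

\begin{proof}
For $h\in\mathrm{Lip}_1$, equations \eqref{stein} and \eqref{basic} give
\[
 \E h(W)-\E h(Z)=\E[f_h'(W)-f_h'(W^*)]+\E[(1-T)f_h'(W^*)],
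\]
and \eqref{wass} follows from \eqref{factors}.

For \eqref{kolm}, let $M(w)=\Phi(w)/\Phi'(w)=\int_0^\infty e^{wt-t^2/2}\,dt$.
The first expression shows that $M'(w)=1+wM(w)$, and the second that $M'$ is
positive and increasing. Fix $z$, and define the continuous functions $f_z$ and
$g_z(w)=wf_z(w)+1-\Phi(z)$ by
\[
 f_z(w)=\begin{cases}(1-\Phi(z))M(w),&w\le z,\\ \Phi(z)M(-w),&w>z,\end{cases}
 \qquad\text{so that}\qquad
 g_z(w)=\begin{cases}(1-\Phi(z))M'(w),&w\le z,\\ 1-\Phi(z)M'(-w),&w>z.\end{cases}
\]
These formulas show that $g_z$ is increasing with values in $[0,1]$, and that
$f_z$ is an indefinite integral of $g_z-\one_{(z,\infty)}$. By the definition of
$g_z$,
\[
 P(W\le z)-\Phi(z)=\E\big[g_z(W)-\one_{(z,\infty)}(W)-Wf_z(W)\big].
\]
Apply Lemma \ref{lem:monotone} to $g_z$, with integral $f_z(w)+(w-z)^+$, and to
$\one_{(z,\infty)}$, with integral $(w-z)^+$. Subtracting shows that the right
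side is at most $\delta+\varepsilon$ in absolute value.
\end{proof}

Only \eqref{basic} was used. In particular, when $W^*$ has the $W$-zero bias
distribution we may take $T=1$, and obtain $d_K(W,Z)\le\delta$ in place of the
bound $2.03\,\delta$ of \cite[Theorem 5.1]{CGS}.

\begin{example}\label{ex:walk}
Random sums have been treated by Stein's method in much greater generality, see
\cite{D15}, but we need only the simplest case. Let $S_k=e_1+\cdots+e_k$, where
the $e_j$ are independent and uniform on $\{-1,1\}$. Let $N$ be a bounded
nonnegative integer variable, independent of the signs, with $\sigma^2=\E N>0$.
Then $W=S_N/\sigma$ has mean zero and variance one. For $k\ge1$, symmetry and the
independence of $e_1$ and $S_k-e_1$ give
\[
 \E[S_kf(S_k)]=k\,\E[e_1f(S_k)]=\E\big[ke_1\big(f(S_k)-f(S_k-e_1)\big)\big],
\]
and all three terms vanish for $k=0$. Conditioning on $N$ and rescaling, we see
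that
\[
 (W'',W',G)=(W,\;W-e_1/\sigma,\;Ne_1/\sigma)
\]
is a zbest coupling. It has $|W^*-W|=(1-U)/\sigma$ and $GD=N/\sigma^2$, so
$\varepsilon\le\E|1-N/\sigma^2|\le\sqrt{\Var N}/\sigma^2$. Theorem
\ref{thm:general} now yields
\begin{equation}\label{walk}
 d(W,Z)\le\frac1\sigma+\sqrt{\frac2\pi}\,\frac{\sqrt{\Var N}}{\sigma^2}
 \quad\text{and}\quad
 d_K(W,Z)\le\frac1\sigma+\frac{\sqrt{\Var N}}{\sigma^2}.
\end{equation}
\end{example}

\section{The Lightbulb Process}\label{sec:bulbs}

There are $n$ bulbs, labeled by $[n]=\{1,\dots,n\}$ and all off at the start. At
stage $r=1,\dots,n$ each bulb in a set $A_r$ is toggled, where $A_1,\dots,A_n$
are independent and $A_r$ is uniform over the subsets of $[n]$ of size $r$. Let
$Y$ be the number of bulbs lit at the end. As in \cite[Theorem 3.2]{G22}, we take
$n=2m\ge4$ even.

For $r\le m$ the set $A_r$ can be \emph{generated by pairing}, as follows. Split
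$[n]$ uniformly at random into an ordered list of $m$ pairs, and let independent
fair coins select one bulb from each of the first $r$ pairs. The selected set has
size $r$ and its law is invariant under permutations of $[n]$, so it is uniform.

\begin{lemma}\label{lem:bulbs}
The variable $Y-m$ has the law of a random sum $S_N$ as in Example
\ref{ex:walk}, with $\E N\ge m/3$ and $\Var N\le5m/8$.
\end{lemma}

\begin{proof}
The order of the stages does not affect $Y$, so run stage $m$ last, and generate
it by pairing, with pairs $B_1,\dots,B_m$. Just before this stage, let $\xi_i=-1$
if bulb $i$ is on and $\xi_i=1$ if it is off, and write
$\xi_C=\prod_{i\in C}\xi_i$ for $C\subset[n]$. A pair whose two bulbs agree ends
with exactly one bulb lit. A pair whose bulbs disagree ends with none or both
lit, according to its coin. Thus, given $\xi$ and the pairs, $Y-m$ is a sum of
$N$ independent uniform signs, where
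\[
 N=\frac{m-R}{2},\qquad R=\sum_{j=1}^m\xi_{B_j},
\]
counts the pairs that disagree. This gives the representation.

To bound the moments of $R$, we show that for every nonempty $C\subset[n]$ of even
size,
\begin{equation}\label{corr}
 |\E\xi_C|\le\big|\E(-1)^{|A_{m-1}\cap C|}\big|\le\frac{|C|-1}{n-1}.
\end{equation}
The first inequality holds because $\xi_C$ is the product of the independent signs
$(-1)^{|A_r\cap C|}$, $r\ne m$. For the second, generate $A_{m-1}$ by a pairing
of its own, and fix $i\in C$. If the partner of $i$ is outside $C$ then, $|C|$
being even, at least two pairs meet $C$ in exactly one bulb. Only one pair has no
coin, so one of these has a coin, and reversing that coin reverses the sign
$(-1)^{|A_{m-1}\cap C|}$. Given the pairing, the sign therefore has mean zero
unless the partner of $i$ lies in $C$, an event of probability $(|C|-1)/(n-1)$.

Since $B_1,\dots,B_m$ are independent of $\xi$, we may apply \eqref{corr} to the
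sets $B_j$ and $B_j\cup B_k$, $j\ne k$, to obtain
\[
 |\E R|\le\frac{m}{n-1}\le\frac m3
 \quad\text{and}\quad
 \E R^2\le m+\frac{3m(m-1)}{n-1}\le\frac{5m}{2}.
\]
Hence $\E N\ge m/3$ and $\Var N\le\E R^2/4\le5m/8$.
\end{proof}

\begin{theorem}\label{thm:bulbs}
For even $n\ge4$, let $\mu$ and $\sigma^2$ be the mean and variance of the number
$Y$ of bulbs lit at the end of the lightbulb process, and let $W=(Y-\mu)/\sigma$.
Then
\[
 d(W,Z)\le\frac{1+2/\sqrt\pi}{\sigma}\le\frac{2.13}{\sigma}
 \quad\text{and}\quad
 d_K(W,Z)\le\frac{1+\sqrt2}{\sigma}\le\frac{2.42}{\sigma}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bulbs}, $\mu=m$, $\sigma^2=\E N$ and $\Var N\le2\sigma^2$.
Substitute into \eqref{walk}.
\end{proof}

Lemma \ref{lem:bulbs} also gives $\sigma^2\ge n/6$, so both bounds are
$O(n^{-1/2})$. The corresponding constants in \cite{G22} are $6$ and $8.12$, and
the Kolmogorov constant of \cite{GZ} is shown in \cite{G22} to be at least $9.06$.

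\begin{remark}
The proof uses only the two stages of sizes $n/2$ and $n/2-1$. Theorem
\ref{thm:bulbs} therefore remains true for any initial configuration and any
number of other stages, with any joint law, provided that they are independent of
these two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal
Approximation by Stein's Method}, Springer, 2011.

\bibitem{CR} L. H. Y. Chen and A. R\"ollin, \emph{Stein couplings for normal
approximation}, arXiv:1003.6039 (2010).

\bibitem{D15} C. D\"obler, \emph{New Berry--Esseen and Wasserstein bounds in the
CLT for non-randomly centered random sums by probabilistic methods},
arXiv:1504.05938 (2015).

\bibitem{D26} C. D\"obler, \emph{A note on the solution to the standard normal
Stein equation}, arXiv:2610.25992 (2026).

\bibitem{G22} L. Goldstein, \emph{Zero bias enhanced Stein couplings},
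arXiv:2206.05413 (2022).

\bibitem{GR} L. Goldstein and G. Reinert, \emph{Stein's method and the zero bias
transformation with application to simple random sampling}, Ann. Appl. Probab.
\textbf{7} (1997), 935--952.

\bibitem{GX} L. Goldstein and A. Xia, \emph{Clubbed binomial approximation for
the lightbulb process}, arXiv:1111.3984 (2011).

\bibitem{GZ} L. Goldstein and H. Zhang, \emph{A Berry--Esseen bound for the
lightbulb process}, Adv. in Appl. Probab. \textbf{43} (2011), 875--898.

\bibitem{J26} M. Janisch, \emph{A truncated-moment Berry--Esseen bound for
dependency graphs}, arXiv:2611.36519 (2026).

\bibitem{KST} M. Kwan, B. Sudakov and T. Tran, \emph{Anticoncentration for
subgraph statistics}, arXiv:1807.05202 (2018).

\bibitem{RRZ} C. R. Rao, M. B. Rao and H. Zhang, \emph{One bulb? Two bulbs? How
many bulbs light up? A discrete probability problem involving dermal patches},
Sankhy\=a \textbf{69} (2007), 137--161.

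\bibitem{SZ} Q.-M. Shao and Z.-S. Zhang, \emph{Berry--Esseen bounds of normal and
nonnormal approximation for unbounded exchangeable pairs}, Ann. Probab.
\textbf{47} (2019), 61--108.

\bibitem{S72} C. Stein, \emph{A bound for the error in the normal approximation
to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley
Symp. Math. Statist. Probab., vol. 2, University of California Press, 1972,
583--602.

\end{thebibliography}
\end{document}
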